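\documentclass[letterpaper]{article}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{booktabs}
\usepackage{tabularx}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{\bf Temporal Fair Division with Repeated Days}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study temporal fair division, where indivisible goods are allocated among $n$ agents over $k$ days and fairness is required both within each day and across days. We show that if the same goods arrive every day, then for all $n$ and $k$ one can compute in polynomial time an allocation that is stochastic-dominance envy-free up to one good (SD-EF1) on every day and also overall. This settles a case left open by Cookson, Ebadian, and Shah, whose overall guarantee was a relaxation of proportionality. The result extends to two types of days, and three types already make it false. For the stronger requirement of fairness up to each day, we show that SD-EF1 can be maintained for three identical days, which is the longest possible horizon, and that $\lfloor\log_2t\rfloor+1$ removed goods suffice after any number $t$ of days. Finally, three agents can maintain envy-freeness up to one good (EF1) over any number of identical days, although this is impossible when the days are arbitrary.
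\end{abstract}

\section{Introduction}
Many allocation problems recur on a fixed schedule. A food rescue service distributes donations among recipient organizations day after day~\citep{lee2019}. A department hands out the same teaching slots every term, and a shared laboratory offers the same instrument sessions every week. The participants stay the same from one period to the next, and often so do the items. We call each period a \emph{day}.

Two demands pull against each other in such settings. First, each day is judged on its own: an organization that receives nothing today is not consoled by the promise of a double delivery next month. Second, indivisibility forces small inequalities on every day, and these must not add up over time. The obvious remedy is to let the agents pick in turn and to rotate the order daily, but this does not work. Suppose that two agents rank three goods as $x\succ y\succ z$, while a third likes $z$ best. Under the orders $(1,2,3)$, $(2,3,1)$, and $(3,1,2)$, agent~$1$ gets $x$ twice and agent~$2$ gets it once, so the envy of agent~$2$ grows with every cycle. This leads to the question that we study: \emph{If the same goods arrive every day, can each day and the whole horizon both be as fair as a one-shot allocation?}

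The usual one-shot benchmark is \emph{envy-freeness up to one good} (EF1), under which an agent's envy toward another disappears once some good is removed from the envied bundle~\citep{lipton2004,budish2011}. Round robin achieves the stronger ordinal version \emph{SD-EF1}, which holds for all additive valuations consistent with the agents' rankings. \citet{cookson2025} asked for such guarantees at three time scales: \emph{per day}, \emph{overall}, and \emph{up to each day}. For identical days, they combined SD-EF1 per day with an ordinal form of proportionality up to one good (SD-PROP1) overall. Proportionality compares an agent only with the average, so it allows her to envy one particular agent by many goods. Their work left open whether the overall guarantee can be raised to EF1, even if each day need only be EF1.

Our approach is to decide the totals first and the days afterwards. We run round robin once, on the goods of all $k$ days together. This fixes how many copies of each good every agent receives, and it is fair overall. We then cut each agent's picks into blocks of $k$ consecutive picks. Every block contains $k$ copies and every good has $k$ copies, so the copies are the edges of a $k$-regular bipartite multigraph between blocks and goods. Such a graph splits into $k$ perfect matchings, and we use one matching for each day. An agent then receives one good per day from each of her blocks. Since she picked her first block before anyone picked a second block, and so on, the usual round-robin argument applies to each day separately.

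This splitting step loses nothing: its output has the same structure as its input, so it can be applied again. A year can be split into fair months and each month into fair days. Moreover, the totals remain those of round robin, so we may choose the direction in which envy points. These two observations give most of our further results.

\subsection{Our Results}
Valuations are additive, and all of our algorithms run in polynomial time. Table~\ref{tab:results} summarizes the results.

In Section~\ref{sec:splitting}, we prove the splitting lemma and deduce that identical days always admit an allocation that is SD-EF1 per day and SD-EF1 overall (Theorem~\ref{thm:identical}). The same holds for chores, and for nested periods of equal length (Corollary~\ref{cor:nested}).

Section~\ref{sec:types} determines how much repetition this guarantee needs. If the days are of $d$ types, arriving in any order, then SD-EF1 per day is compatible with removing $\lceil d/2\rceil$ goods overall (Theorem~\ref{thm:types}). Thus SD-EF1 can be achieved at both time scales for two types. For three types it cannot, for any even number of agents (Theorem~\ref{thm:three-types}).

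Section~\ref{sec:prefix} turns to fairness up to each day. For any number of agents, SD-EF1 can be achieved both per day and up to each day for three identical days, but not for four (Theorem~\ref{thm:three-days}). For longer horizons, SD-EF1 per day is compatible with removing at most $\lfloor\log_2t\rfloor+1$ goods after day $t$ (Theorem~\ref{thm:log}). For three agents, EF1 can be maintained after every day, however long the horizon (Theorem~\ref{thm:three-agents}). These results answer the question about fairness up to each day only in part. We do not decide whether EF1 can be maintained for four or more agents over four or more identical days.

\paragraph{Comparison with arbitrary days.}
Without repetition, EF1 per day and SD-EF1 overall are incompatible even for two agents~\citep{cookson2025}, and EF1 up to each day can be impossible for three agents~\citep{he2019}. Identical days remove both of these obstacles. Previous ways around them restricted the agents instead, by assuming that there are only two or that all share one ranking~\citep{he2019,cookson2025}. Our results in Sections~\ref{sec:splitting} and~\ref{sec:types} allow any number of agents with unrelated rankings.

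\begin{table}[t]
\caption{Guarantees for repeated days. SD-EF$c$ allows $c$ goods to be removed from the envied bundle. For identical days, the previous overall guarantee compatible with SD-EF1 per day was SD-PROP1~\citep{cookson2025}.}
\label{tab:results}
\begin{tabularx}{\textwidth}{@{}l l l l Y@{}}
\toprule
Days & Agents & Per day & Over time & Result\\
\midrule
Identical & Any & SD-EF1 & SD-EF1 overall & Theorem~\ref{thm:identical}.\\
Two types & Any & SD-EF1 & SD-EF1 overall & Theorem~\ref{thm:types}; fails for three types by Theorem~\ref{thm:three-types}.\\
$d$ types & Any & SD-EF1 & SD-EF$\lceil d/2\rceil$ overall & Theorem~\ref{thm:types}.\\
Identical, $k\le3$ & Any & SD-EF1 & SD-EF1 up to each day & Theorem~\ref{thm:three-days}; fails for $k=4$.\\
Identical & Any & SD-EF1 & SD-EF$(\lfloor\log_2t\rfloor+1)$ up to day $t$ & Theorem~\ref{thm:log}.\\
Identical & $3$ & None & EF1 up to each day & Theorem~\ref{thm:three-agents}.\\
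\bottomrule
\end{tabularx}
\end{table}

\subsection{Related Work}
The closest work is that of \citet{cookson2025}. Besides their result for identical days, they obtain SD-EF1 per day with proportionality up to one good overall for arbitrary days, with SD-EF1 overall for identical rankings, and with EF1 up to each day for two agents. They also prove that SD-EF1 up to each day can fail for identical days and identical valuations. Our two impossibility statements are versions of theirs. We include short proofs because we need the precise numbers of days and types.

\citet{he2019} introduced the requirement of EF1 after every arrival when all goods are known in advance. \citet{elkind2025} study it further and achieve it for two identical days, by running round robin in opposite orders. \citet{cookson2025} note that the case of more than two days is open. \citet{choi2026} treat three days in house allocation settings, and longer sequences of identical days when assignments may be delayed. \citet{manurangsi2026} bound the number of goods that must be removed for arbitrary sequences. Like theirs, our proof of Theorem~\ref{thm:log} decomposes a prefix into dyadic intervals. \citet{teh2026} and \citet{chen2026} give impossibility results for temporal division of chores. \citet{igarashi2024} study the repeated allocation of one set of items, and for more than two agents they focus on exact fairness overall when the number of days is a multiple of $n$.

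Our splitting lemma is a discrete counterpart of the lottery construction of \citet{aziz2020} and \citet{aziz2024}. That construction runs the probabilistic serial rule~\citep{bogomolnaia2001}, divides each agent's consumption into unit time intervals, and applies the Birkhoff--von Neumann theorem to obtain a lottery over SD-EF1 allocations. Its probabilities are dictated by the instance and need not be multiples of $1/k$, so it does not by itself give a schedule for a prescribed number of days. Starting from round robin on $k$ copies removes this difficulty. The idea of combining two opposite picking orders comes from the double round-robin algorithm of \citet{aziz2022}. Partitions that are balanced for two rankings at once, which we use for three agents, appear for two bundles in the work of \citet{kyropoulou2020}.

\section{Model and Layered Allocations}
\label{sec:model}
There are $n\ge2$ agents, denoted $[n]=\{1,\dots,n\}$, and $k$ days. On day $t$, a finite set $M_t$ of goods arrives, and these sets are pairwise disjoint. Agent $i$ has a value $v_i(g)\ge0$ for each good $g$, and $v_i(X)=\sum_{g\in X}v_i(g)$. All goods and values are known in advance.

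Two days have the same \emph{type} if some bijection between their goods preserves every agent's values. The days are \emph{identical} if they all have the same type. Within each type, we fix such a bijection from one day to each of the others, and we call corresponding goods \emph{copies} of one another.

An allocation $\A=(A_1,\dots,A_n)$ of a set $S$ is a partition of $S$ into possibly empty bundles. Its restriction to $T\subseteq S$ is $(A_1\cap T,\dots,A_n\cap T)$. An allocation of all the goods has a property \emph{overall} if it has that property itself. It has the property \emph{per day} if its restriction to every $M_t$ does, and \emph{up to each day} if its restriction to every $M_1\cup\dots\cup M_t$ does.

\subsection{Fairness}
Write $X\succeq_iY$ if there is an injection $\phi:Y\to X$ with $v_i(\phi(g))\ge v_i(g)$ for all $g\in Y$. A \emph{top set} of agent $i$ in $S$ is a set of the form $\{g\in S:v_i(g)\ge\theta\}$. By matching the $\ell$th best good of $Y$ to the $\ell$th best good of $X$, one sees that for $X,Y\subseteq S$, we have $X\succeq_iY$ if and only if $|X\cap T|\ge|Y\cap T|$ for every such top set $T$. Thus $\succeq_i$ is the usual stochastic dominance relation.

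For an integer $c\ge0$, an allocation is \emph{SD-EF$c$} if for all $i,j$ there is a set $B\subseteq A_j$ with $|B|\le c$ and $A_i\succeq_iA_j\setminus B$. It is \emph{EF$c$} if the same holds with the weaker condition $v_i(A_i)\ge v_i(A_j\setminus B)$. Injections on disjoint sets can be combined, so
\begin{equation}
\label{eq:union}
 X\succeq_iY\ \text{ and }\ X'\succeq_iY'\quad\Longrightarrow\quad X\cup X'\succeq_iY\cup Y'
\end{equation}
whenever $X\cap X'=Y\cap Y'=\varnothing$.

Our impossibility proofs use the following counting fact~\citep{cookson2025}.

\begin{lemma}
\label{lem:count}
Let $\A$ be an SD-EF1 allocation of $S$, and let $T\subseteq S$ have $\ell n$ goods, where $\ell$ is an integer. If $T$ is a top set of agent $i$, then $|A_i\cap T|\ge\ell$. If $T$ is a top set of every agent, then every agent holds exactly $\ell$ goods of $T$.
\end{lemma}
\begin{proof}
SD-EF1 gives $|A_j\cap T|\le|A_i\cap T|+1$ for every $j$. If $|A_i\cap T|\le\ell-1$, then $|T|\le(\ell-1)+(n-1)\ell<\ell n$, a contradiction. The second statement follows from the first by summing over the agents.
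\end{proof}

\paragraph{Dummy goods.}
In the positive results, we may assume that $n$ divides every $|M_t|$. To arrange this, add fewer than $n$ \emph{dummy} goods to each day, using the same number for days of the same type, and let every agent value every dummy at $-1$. The relation $\succeq_i$ makes sense for arbitrary real values. An injection witnessing $X\succeq_iY$ maps real goods to real goods, because each dummy is strictly worse than each real good. Hence every statement of the form $X\succeq_iY$, and in particular SD-EF$c$, remains true when the dummies are deleted.

\subsection{Layered Allocations}
We isolate the property of round robin that survives splitting.

\begin{definition}[Layered allocation]
An allocation of $qn$ goods is \emph{layered} if every bundle has $q$ goods and can be listed as $A_i=(a_{i,1},\dots,a_{i,q})$ so that
\[
 v_i(a_{i,\ell})\ge v_i(a_{j,\ell'})\quad\text{for all } i,j\in[n]\text{ and }\ell<\ell'.
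\]
\end{definition}
In other words, each agent likes her own good in a layer at least as much as every good in every later layer. Nothing is required of goods in the same layer.

In \emph{round robin}, the agents take turns in a fixed repeating order, and each takes a most valuable remaining good on her turn. The next lemma restates the standard analysis of this procedure~\citep{caragiannis2019}.

\begin{lemma}
\label{lem:layered}
Every layered allocation is SD-EF1. Round robin on $qn$ goods returns a layered allocation, in which $A_i\succeq_iA_j$ whenever $i$ precedes $j$ in the order.
\end{lemma}
\begin{proof}
In a layered allocation, the map $a_{j,\ell+1}\mapsto a_{i,\ell}$ for $1\le\ell<q$ shows that $A_i\succeq_iA_j\setminus\{a_{j,1}\}$. For round robin, let $a_{i,\ell}$ be the good that agent $i$ takes in round $\ell$. All goods taken in later rounds are available at that turn, so the allocation is layered. If $i$ precedes $j$, then $a_{j,\ell}$ is available as well, and the map $a_{j,\ell}\mapsto a_{i,\ell}$ shows that $A_i\succeq_iA_j$.
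\end{proof}

\section{Splitting Round Robin into Days}
\label{sec:splitting}
Suppose that the days are identical. Exchanging the owners of two copies of the same good does not change any agent's values for the goods in any bundle, so it has no effect on overall fairness. It does, however, change the days on which the agents are served. For example, let two agents both prefer $x$ to $y$, and let $k=2$. Round robin gives each agent one copy of each good. Giving agent~$1$ both goods of day~$1$ is unfair on both days, whereas giving her $x$ on day~$1$ and $y$ on day~$2$ is fair on both. We show that a fair choice always exists.

We use K\H{o}nig's theorem~\citep{konig1916}: the edges of a $k$-regular bipartite multigraph can be partitioned into $k$ perfect matchings. Such a partition can be computed in polynomial time by repeatedly removing a perfect matching.

\begin{lemma}[Splitting]
\label{lem:splitting}
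Consider $k$ identical days with $qn$ goods each, and a layered allocation $\A$ of all $kqn$ goods. By permuting the copies of each good, we can obtain in polynomial time an allocation whose restriction to every day is layered.
\end{lemma}
\begin{proof}
List each bundle as $(a_{i,1},\dots,a_{i,kq})$, as in the definition of a layered allocation. For $r\in[q]$, let \emph{block} $(i,r)$ consist of the goods $a_{i,\ell}$ with $(r-1)k<\ell\le rk$.

Form a bipartite multigraph whose left vertices are the $qn$ blocks and whose right vertices are the $qn$ goods of $M_1$. For each allocated good $a_{i,\ell}$, add an edge between its block and the good of $M_1$ of which it is a copy. Each block contains $k$ goods, and each good of $M_1$ has $k$ copies, counting itself. The multigraph is therefore $k$-regular, and its edges can be partitioned into perfect matchings $F_1,\dots,F_k$.

If the edge representing $a_{i,\ell}$ lies in $F_t$, replace $a_{i,\ell}$ in agent $i$'s bundle by its copy from day $t$. Every right vertex meets exactly one edge of each matching, so these replacements permute the copies of each good.

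Now fix a day $t$. Every block meets exactly one edge of $F_t$, so agent $i$ receives exactly $q$ goods on this day. List them as $(b_{i,1},\dots,b_{i,q})$, where $b_{i,r}$ comes from block $(i,r)$. Let $i,j\in[n]$ and $r<r'$. Then $b_{i,r}$ is a copy of some $a_{i,\ell}$ with $\ell\le rk$, and $b_{j,r'}$ is a copy of some $a_{j,\ell'}$ with $\ell'>rk$. Since $\A$ is layered,
\[
 v_i(b_{i,r})=v_i(a_{i,\ell})\ge v_i(a_{j,\ell'})=v_i(b_{j,r'}).
\]
Hence the restriction to day $t$ is layered.
\end{proof}

Algorithm~\ref{alg:split} applies the lemma to round robin.

\begin{algorithm}[H]
\caption{Split Round Robin}
\label{alg:split}
\begin{algorithmic}[1]
\Require $k$ identical days and an order of the agents.
\State Add dummy goods so that $n$ divides the number of goods per day.
\State Run round robin in the given order on the goods of all $k$ days.
\State Cut each agent's picks into blocks of $k$ consecutive picks.
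\State Partition the multigraph between blocks and goods into perfect matchings $F_1,\dots,F_k$.
\For{$t=1,\dots,k$}
 \State Give each real good of day $t$ to the agent whose block is matched to it in $F_t$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:identical}
For any number of agents and any number of identical days, Algorithm~\ref{alg:split} returns in polynomial time an allocation that is SD-EF1 per day and SD-EF1 overall. Moreover, the overall bundles satisfy $A_i\succeq_iA_j$ whenever $i$ precedes $j$ in the given order.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:layered}, the round-robin allocation of all the goods is layered and SD-EF1, and it satisfies $A_i\succeq_iA_j$ whenever $i$ precedes $j$. Permuting copies preserves these properties. By Lemma~\ref{lem:splitting}, the resulting allocation is layered on every day, so it is SD-EF1 per day by Lemma~\ref{lem:layered}. Deleting the dummies preserves all the stated dominance relations.
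\end{proof}

The algorithm uses only the agents' rankings of the goods of one day, together with the number $k$. Since Lemma~\ref{lem:splitting} turns a layered allocation into layered allocations, it also handles several time scales at once. For a divisor $L$ of $k$, call the sets of days $\{uL+1,\dots,(u+1)L\}$, where $0\le u<k/L$, the \emph{aligned intervals} of length $L$.

\begin{corollary}
\label{cor:nested}
Consider $k$ identical days, and let $k=L_0>L_1>\dots>L_h=1$, where each $L_s$ divides $L_{s-1}$. An allocation whose restriction to every aligned interval of every length $L_s$ is SD-EF1 can be computed in polynomial time.
\end{corollary}
\begin{proof}
Add dummies and start with round robin on all the goods. Suppose that the allocation is layered on every aligned interval of lengths $L_0,\dots,L_{s-1}$. An aligned interval of length $L_{s-1}$ consists of $L_{s-1}/L_s$ aligned intervals of length $L_s$. Regard these as identical days and apply Lemma~\ref{lem:splitting}. This permutes copies only within the interval of length $L_{s-1}$, so the allocation remains layered on that interval and on all the longer ones. After $h$ steps it is layered on every required interval, and Lemma~\ref{lem:layered} completes the proof.
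\end{proof}

\paragraph{Chores.}
Theorem~\ref{thm:identical} also holds for chores, where all values are nonpositive. In that setting, SD-EF1 asks that after one chore is removed from $A_i$, the rest can be mapped injectively to chores in $A_j$ that agent $i$ finds at least as costly. Give the dummies value $+1$. The proofs that round robin is layered and that layered allocations can be split do not depend on signs. In a layered allocation, the map $a_{i,\ell}\mapsto a_{j,\ell+1}$ for $1\le\ell<q$ is an injection of the required kind. If $i$ precedes $j$ in round robin, then $a_{i,\ell}\mapsto a_{j,\ell}$ is one without any removal. Both maps send real chores to real chores, since every dummy is strictly better than every real chore.

\section{Several Types of Days}
\label{sec:types}
Schedules often distinguish a few kinds of days, such as weekdays and weekends. We next show that two kinds can be accommodated at no loss, and that three cannot.

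\subsection{Two Types Suffice}
The order in Theorem~\ref{thm:identical} can be chosen separately for each type. Opposite orders then ensure that the envy arising from different types points in opposite directions.

\begin{theorem}
\label{thm:types}
Suppose that the days are partitioned into $d$ groups, each consisting of identical days. An allocation that is SD-EF1 per day and SD-EF$\lceil d/2\rceil$ overall can be computed in polynomial time. In particular, two types of days admit an allocation that is SD-EF1 per day and SD-EF1 overall.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:split} on each group, using the order $1,\dots,n$ for $\lceil d/2\rceil$ groups and the order $n,\dots,1$ for the others. Every day is SD-EF1. Fix agents $i\ne j$. In a group where $i$ precedes $j$, the goods of $i$ dominate those of $j$ under $\succeq_i$. In each of the other groups, of which there are at most $\lceil d/2\rceil$, the same is true after removing at most one of $j$'s goods. Combining the groups by~\eqref{eq:union} gives the claim.
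\end{proof}
Note that the days of a group need not be consecutive, and the groups need not have the same size.

\subsection{Three Types Do Not}
\citet{cookson2025} showed that EF1 per day and SD-EF1 overall are incompatible for two agents. The following version of their result uses three days and applies to every even number of agents.

\begin{theorem}
\label{thm:three-types}
For every even $n\ge2$, there is an instance with three days in which no allocation is EF1 per day and SD-EF1 overall.
\end{theorem}
\begin{proof}
There are eight kinds of goods, $w,w',x,x',y,y',z,z'$, with $n/2$ goods of each kind. The kinds $w,w',z,z'$ arrive on day~$1$, the kinds $x,x'$ on day~$2$, and the kinds $y,y'$ on day~$3$. The rankings are
\begin{align*}
 \text{agent }1:\quad& w\succ x\succ w'\succ y\succ x'\succ z\succ y'\succ z',\\
 \text{agents }2,\dots,n:\quad& w\succ y\succ w'\succ x\succ y'\succ z\succ x'\succ z'.
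\end{align*}
Each agent values the kinds at $(n+1)^7,(n+1)^6,\dots,1$, in her order. Suppose that some allocation is EF1 per day and SD-EF1 overall.

\paragraph{The daily constraints.}
We claim that every agent holds exactly one good from each of the pairs of kinds $\{w,w'\}$, $\{x,x'\}$, and $\{y,y'\}$. Each pair comprises $n$ goods, so otherwise one agent has none of them and another has at least two. On days~$2$ and~$3$, this violates EF1 because the first agent's bundle is empty and all values are positive. On day~$1$, the first agent has value at most $n(n+1)^2$, while she values the second agent's bundle at $(n+1)^5$ or more after any one good is removed. This again violates EF1.

\paragraph{The overall constraints.}
An agent's top two, four, and six kinds form top sets of sizes $n$, $2n$, and $3n$. By Lemma~\ref{lem:count}, she holds at least one, two, and three goods from these sets, respectively. Subtracting the goods accounted for by the claim, we obtain
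\begin{align*}
 \text{agent }1\text{ holds}\quad&(w\text{ or }x),\quad(x\text{ or }y),\quad(y\text{ or }z),\\
 \text{each other agent holds}\quad&(w\text{ or }y),\quad(x\text{ or }y),\quad(x\text{ or }z).
\end{align*}
There are $n$ goods of kinds $x$ and $y$ in total, so every agent holds exactly one of them.

If agent~$1$ holds an $x$, then she has no $y$ and needs a $z$. The $n/2$ agents who hold a $y$ have no $x$, so each of them needs a $z$ as well. If agent~$1$ holds a $y$, then she has no $x$ and needs a $w$. The $n/2$ agents who hold an $x$ have no $y$, so each of them needs a $w$ as well. In both cases, $n/2+1$ agents need a good of a kind that has only $n/2$ goods, a contradiction.
\end{proof}
Thus SD-EF1 per day and SD-EF1 overall can be guaranteed together on all instances with $d$ types of days if and only if $d\le2$. The theorem concerns the ordinal overall guarantee, and it does not rule out EF1 overall.

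\section{Fairness up to Each Day}
\label{sec:prefix}
Algorithm~\ref{alg:split} is tuned to a known horizon, and it does not control the envy after an intermediate day. We now ask for fairness at every prefix. Throughout this section, the days are identical.

\subsection{Ordinal Guarantees}
We first determine for how long SD-EF1 can be maintained. The negative half of the next theorem follows the impossibility result of \citet{cookson2025} for identical days.

\begin{theorem}
\label{thm:three-days}
For any number of agents and $k\le3$ identical days, an allocation that is SD-EF1 per day and SD-EF1 up to each day can be computed in polynomial time. For $k=4$, an allocation that is SD-EF1 up to each day need not exist, even with identical valuations.
\end{theorem}
\begin{proof}
For $k\le2$, Theorem~\ref{thm:identical} suffices, since the only prefixes are the first day and the whole horizon. For $k=3$, apply the algorithm in the proof of Theorem~\ref{thm:types} to the groups $\{1,2\}$ and $\{3\}$. Every day is SD-EF1, which covers the prefix of length one. The prefix of length two is SD-EF1 by Theorem~\ref{thm:identical}, and the prefix of length three by Theorem~\ref{thm:types}.

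For $k=4$, take $12$ agents and six goods per day, with common values $v(g_1)>\dots>v(g_6)>0$. If an allocation is SD-EF1 up to each day, then Lemma~\ref{lem:count} implies that every agent holds
\begin{enumerate}
\item exactly one good after day~$2$;
\item exactly one good among the copies of $g_1,\dots,g_4$ after day~$3$;
\item exactly one good among the copies of $g_1,g_2,g_3$, and exactly two goods in total, after day~$4$.
\end{enumerate}
Consider the agent who receives $g_4$ on day~$3$. By the first two conditions, she already holds a copy of $g_5$ or $g_6$. By the third, she must also hold a copy of $g_1$, $g_2$, or $g_3$ after day~$4$. She then has at least three goods, a contradiction.
\end{proof}

Beyond three days, the number of removed goods can be kept logarithmic in the elapsed time, with no dependence on the numbers of agents and goods.

\begin{theorem}
\label{thm:log}
For any number of agents and any number of identical days, one can compute in polynomial time an allocation that is SD-EF1 per day and whose restriction to the first $t$ days is SD-EF$s(t)$ for every $t$. Here $s(t)\le\lfloor\log_2t\rfloor+1$ is the number of ones in the binary expansion of $t$.
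\end{theorem}
\begin{proof}
Append fewer than $k$ identical days so that the number of days is a power of two. Apply Corollary~\ref{cor:nested} with all powers of two up to that number as lengths, and then discard the appended days. Write $t=2^{e_1}+\dots+2^{e_{s(t)}}$ with $e_1>\dots>e_{s(t)}$. The first $t$ days are the disjoint union of consecutive aligned intervals of lengths $2^{e_1},\dots,2^{e_{s(t)}}$. The allocation is SD-EF1 on each of them, so the claim follows from~\eqref{eq:union}.
\end{proof}

\subsection{Three Agents}
For arbitrary days, three agents are already too many for EF1 up to each day~\citep{he2019}. With identical days, they can follow a schedule of period three. We divide the daily goods into three bundles that two of the agents find nearly equal, and let the third agent decide the order in which the bundles rotate.

\begin{theorem}
\label{thm:three-agents}
For three agents and any number of identical days, an allocation that is EF1 up to each day can be computed in polynomial time. The schedule does not depend on the number of days.
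\end{theorem}
\begin{proof}
Let $M$ be the goods of one day, with dummies added so that $|M|=3q$.

\paragraph{The bundles.}
For $i\in\{1,2\}$, sort $M$ in nonincreasing order of $v_i$ and cut this list into $q$ consecutive triples. Form a bipartite multigraph between the triples of agent~$1$ and those of agent~$2$, in which each good is an edge joining the two triples that contain it. This multigraph is $3$-regular. K\H{o}nig's theorem therefore gives a partition of $M$ into $X_1,X_2,X_3$, each containing exactly one good from every triple of each of the two agents.

Fix $i\in\{1,2\}$ and $r,s\in[3]$. Map the good of $X_s$ in agent $i$'s $(\ell+1)$st triple to the good of $X_r$ in her $\ell$th triple, for $1\le\ell<q$. This shows that $X_r\succeq_iX_s\setminus B$, where $B$ consists of the good of $X_s$ in her first triple. After deleting the dummies, we obtain that
\begin{equation}
\label{eq:balanced}
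 v_i(X_r)\ge v_i(X_s\setminus B)\quad\text{for some }B\subseteq X_s\text{ with }|B|\le1.
\end{equation}
Relabel the three bundles so that $v_3(X_1)\ge v_3(X_2)\ge v_3(X_3)$.

\paragraph{The schedule.}
In each period of three days, agent~$3$ receives $X_1,X_2,X_3$ in this order, agent~$1$ receives $X_2,X_3,X_1$, and agent~$2$ receives $X_3,X_1,X_2$. At the end of a period, all agents hold the same number of copies of every good, so there is no envy. Completed periods thus contribute equally to both sides of every comparison, and it remains to check the first two days of a period.

After the first day, each agent holds one of the three bundles. Agents~$1$ and~$2$ have envy of at most one good by~\eqref{eq:balanced}. Agent~$3$ holds $X_1$ and envies no one.

After the second day, each agent holds two of the bundles, and different agents lack different ones. Suppose that agent $i$ lacks $X_s$ and agent $j$ lacks $X_r$. Both hold the third bundle, so agent $i$ is comparing her own $X_r$ with agent $j$'s $X_s$. For $i\in\{1,2\}$, inequality~\eqref{eq:balanced} shows that removing at most one good of agent $j$ suffices. For $i=3$, we have $s=3$, so $v_3(X_r)\ge v_3(X_s)$ and there is no envy.
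\end{proof}
Unlike our other positive results, this one uses numerical values, namely those of agent~$3$. It also gives her no guarantee on individual days.

\section{Conclusion}
We have shown that when the same goods arrive every day, the guarantee of round robin can be attained on each day and over the whole horizon at the same time. For this ordinal guarantee, the limits are now exact: it holds overall for two types of days but not for three, and it holds up to each day for three identical days but not for four. Two questions about EF1 are not resolved by our methods. The first is whether EF1 can be maintained up to each of four or more identical days for four or more agents. The second is whether EF1 per day and EF1 overall are compatible when the days are arbitrary.

\section*{Declaration of Generative AI Use}
This paper, including its proofs, was prepared by an AI system.

\end{document}
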